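\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\SB}{\mathrm{SB}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\title{The universality class of benign overfitting for the minimum $\ell_2$-norm interpolant estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lecu\'e and Shang proved that, for a Gaussian design, the prediction error of the minimum $\ell_2$-norm interpolant estimator is of the order of an explicit rate $r^*$, the upper bound holding with exponentially high probability. They obtained the same upper bound, with polynomial deviation, for symmetric designs with independent coordinates and $\log N$ moments.

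We determine the designs $X=\Sigma^{1/2}Z$, with $Z$ isotropic, for which their Gaussian upper bound is true. It holds for all covariances and all signals, with the same rate and the same deviation up to constants, if and only if
\[
\bP\big(\|P_EZ\|^2<\kappa(\dim E+\inr{Z,e}^2)\big)\le e^{-\kappa\dim E}
\]
for a constant $\kappa>0$, all subspaces $E$ and all unit vectors $e$. Without the term $\inr{Z,e}^2$, the condition characterizes the designs that absorb noise as a Gaussian design does. This weaker condition already gives matching upper and lower bounds on the risk for every signal, and a necessary and sufficient condition for benign overfitting. No independence of the coordinates, no symmetry and no moment beyond the second are needed. The proofs use only lower bounds on the design matrix. The main one is a one-sided Dvoretzky--Milman theorem, which we derive from the sharp Young inequality.
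\end{abstract}

\section{Introduction}

Large neural networks can fit noisy labels exactly and still predict well \cite{Zhang,BMR}. The simplest estimator that displays this \emph{benign overfitting} (BO) is the minimum $\ell_2$-norm interpolant in linear regression \cite{BLLT}. Its risk is well understood for a Gaussian design, and a series of works has extended the Gaussian bounds under weaker and weaker sufficient conditions. In this paper we look for a condition that is also necessary.

\subsection{The linear regression model with a general design}
Let $Z$ be a random vector in $\R^p$ which is \emph{isotropic}, meaning only that $\E ZZ^\top=I_p$. Let $\bZ$ be the $N\times p$ matrix whose rows $Z_1,\dots,Z_N$ are independent copies of $Z$. Given a positive semi-definite matrix $\Sigma$ of rank larger than $N$ and a signal $\beta^*\in\R^p$, we observe
\[
\bX=\bZ\Sigma^{1/2}\qquad\text{and}\qquad y=\bX\beta^*+\xi .
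\]
The noise $\xi$ is independent of $\bZ$ and has i.i.d. centered coordinates with variance $\sigma_\xi^2$.

\subsection{The minimum $\ell_2$-norm interpolant estimator}
We study $\hat\beta=\bX^+y$, where $\bX^+$ is the Moore--Penrose inverse. Whenever $\bX\beta=y$ has a solution, $\hat\beta$ is the solution of least Euclidean norm. Its excess risk is $\cE^2$, where $\cE=\|\Sigma^{1/2}(\hat\beta-\beta^*)\|$. We have
\begin{equation}\label{eq:dec}
\Sigma^{1/2}(\hat\beta-\beta^*)=D\xi-\Sigma^{1/2}Q\beta^*,\qquad D=\Sigma^{1/2}\bX^+,\quad Q=I_p-\bX^+\bX .
\end{equation}
Here $Q$ is the projection onto $\ker\bX$, and $\E[\cE^2\mid\bZ]=\|\Sigma^{1/2}Q\beta^*\|^2+\sigma_\xi^2\|D\|_{HS}^2$.

\subsection{Organization of the paper}
Section~\ref{sec:geo} presents two geometrical properties of the design matrix, and Section~\ref{sec:approach} shows how they control the risk. Upper bounds are stated in Section~\ref{sec:upper}, lower bounds in Section~\ref{sec:lower} and examples in Section~\ref{sec:ex}. The longer proofs are in the appendix.

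\subsection{Notation}
We write $\|\cdot\|$, $\|\cdot\|_{op}$ and $\|\cdot\|_{HS}$ for the Euclidean, operator and Hilbert--Schmidt norms, and $P_E$ for the orthogonal projection onto $E$. The positive constants $c,C$ may change from line to line and depend only on the parameters named in each statement. The symbol $\asymp$ means equality up to such constants.

Let $\sigma_1\ge\dots\ge\sigma_p$ be the eigenvalues of $\Sigma$, with orthonormal eigenvectors $u_j$. Let $V_{1:k}$ be the span of $u_1,\dots,u_k$. The subscripts $1{:}k$ and $k{+}1{:}p$ on a vector or on $\Sigma$ denote its parts on $V_{1:k}$ and on $V_{1:k}^\perp$, and inverses are taken on the range. For $b>1$, the effective dimension of \cite{BLLT} is
\[
k^*_b=\min\{k\ge0:\ \Tr\Sigma_{k+1:p}\ge bN\sigma_{k+1}>0\}.
\]
The rate of \cite{TB,LS} is, with $k=k_b^*$,
\[
r^*=\max\Big\{\sigma_\xi\sqrt{\tfrac kN},\ \sigma_\xi\frac{\sqrt{N\Tr\Sigma_{k+1:p}^2}}{\Tr\Sigma_{k+1:p}},\ \|\Sigma_{k+1:p}^{1/2}\beta^*\|,\ \|\Sigma_{1:k}^{-1/2}\beta^*\|\frac{\Tr\Sigma_{k+1:p}}N\Big\}.
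\]
We also use the effective regularization of \cite{HMRT,CM}. It is the number $\lambda>0$ for which the weights $h_j=\sigma_j/(\sigma_j+\lambda)$ satisfy $\sum_jh_j=N$. Put
\[
d=\sum_jh_j^2,\qquad B=\sum_j\sigma_j(1-h_j)^2\inr{\beta^*,u_j}^2,\qquad \bar r^2=B+\sigma_\xi^2\frac dN .
\]
For $0\le k\le\rank\Sigma$, let $B_k=\lambda^2\|\Sigma_{1:k}^{-1/2}\beta^*\|^2+\|\Sigma_{k+1:p}^{1/2}\beta^*\|^2$. With $k_\lambda=\#\{j:\sigma_j\ge\lambda\}$, a termwise comparison gives
\begin{equation}\label{eq:klambda}
B_{k_\lambda}\le4B,\qquad k_\lambda+\lambda^{-2}\Tr\Sigma_{k_\lambda+1:p}^2\le4d .
\end{equation}
Lemma~\ref{lem:rates} below shows that $\bar r\asymp r^*$ when $k_b^*/N$ is bounded away from $1$.

\subsection{Earlier results on benign overfitting in linear regression}
Building on \cite{BLLT,TB}, Lecu\'e and Shang proved the following for a suitable absolute constant $b\ge4$.

\begin{Theorem}[\cite{LS}]\label{thm:LS}
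Assume that $k_b^*\le cN$.
\begin{itemize}
\item[i)] If $Z$ and $\xi$ are Gaussian and $\sigma_1N\ge c\Tr\Sigma_{k_b^*+1:p}$, then $\cE\le Cr^*$ with probability at least $1-Ce^{-ck_b^*}$, and $\E\,\cE\ge cr^*$.
\item[ii)] Let $Z$ be symmetric with independent coordinates, let the $L_q$ norms of its marginals grow at most polynomially for $q$ up to a multiple of $\log N$, and let the noise have more than four moments. Then $\cE\le Cr^*$ outside an event whose probability is bounded polynomially in $1/k_b^*$ and $1/N$.
\end{itemize}
\end{Theorem}

Several other sufficient conditions are known. Tsigler and Bartlett \cite{TB} assume that the Gram matrix of the tail features is well conditioned. They verify this for classes of sub-Gaussian designs and of designs with more than four moments. Gavrilopoulos, Lecu\'e and Shang \cite{GLS} treat kernel ridge regression under a moment equivalence of order larger than two and concentration of the norm of the tail features. Cheng and Montanari \cite{CM} find the leading constant of the risk for independent sub-Gaussian coordinates or under convex concentration.

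Most recently, Adamczak, Lecu\'e, Shang and Strzelecka \cite{ALSS} studied minimum $\ell_q$-norm interpolation. For $q=2$, their sharpest weak moment result assumes a diagonal $\Sigma$, independent coordinates with more than four moments and a noise with four moments. Their bounds for log-concave designs and under convex concentration involve the Dvoretzky dimension $\Tr\Sigma_{k+1:p}/\sigma_{k+1}$, which is smaller than the effective rank $(\Tr\Sigma_{k+1:p})^2/\Tr\Sigma^2_{k+1:p}$ appearing in $r^*$. General norms with independent sub-Gaussian coordinates are treated in \cite{BS}, and large deviations for $\Sigma=I_p$ with i.i.d. light-tailed entries in \cite{ZL}.

A small-ball assumption on all projections of a random vector was introduced by Mendelson and Paouris \cite{MP}. Shang \cite{Shang} was the first to use it for BO. His bound involves chaining functionals of the design and does not recover $r^*$.

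\subsection{Questions}
\begin{itemize}
\item Which designs obey the upper bound of Theorem~\ref{thm:LS}\,i), deviation probability included?
\item Do heavy tails really have to be paid for in the deviation, as in Theorem~\ref{thm:LS}\,ii)? If so, which part of the risk pays?
\item The lower bound of \cite{LS} uses the invariance of the design under sign changes in the eigenbasis of $\Sigma$. Is it true, for each fixed $\beta^*$, without any symmetry?
\end{itemize}

\subsection{Our contribution}
\begin{itemize}
\item We give a necessary and sufficient condition on $Z$ for the Gaussian upper bound, and another one for its noise part (Theorem~\ref{thm:class}).
\item Under the second, weaker condition, we prove the rate $r^*$ with two moments on the design and on the noise (Theorem~\ref{thm:upper}). The tails of the design affect the deviation only through the empirical second moment of a single marginal.
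\item We prove matching lower bounds for every signal and every such design, which yields a necessary and sufficient condition for BO (Theorem~\ref{thm:lower} and Corollary~\ref{cor:BO}).
\item We replace the assumption $k_b^*\le cN$ by $d\le(1-\eps)N$ for an arbitrary $\eps>0$.
\end{itemize}

\subsection{Our main result: the universality class}

\begin{Definition}
Let $0<\kappa\le1$. An isotropic vector $Z$ satisfies $\SB_\kappa$, respectively $\SB^+_\kappa$, if for every subspace $E$ of dimension $m\ge1$ and every unit vector $e$,
\begin{align}
\bP\big(\|P_EZ\|^2<\kappa m\big)&\le e^{-\kappa m},\tag{$\SB_\kappa$}\\
\bP\big(\|P_EZ\|^2<\kappa(m+\inr{Z,e}^2)\big)&\le e^{-\kappa m}.\tag{$\SB^+_\kappa$}
\end{align}
\end{Definition}

Condition $\SB_\kappa$ is a centered form of the weak small-ball assumption of \cite{MP}. Condition $\SB_\kappa^+$ allows a marginal to be large, provided that the projections are large with it.

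Fix $b>1$ and $0<\alpha<1$. For $A\ge1$, we say that $Z$ has the \emph{Gaussian property} $\mathrm G(A)$ if
\begin{equation}\label{eq:G}
\bP\big(\bX\hat\beta=y\ \text{ and }\ \cE\le Ar^*\big)\ge1-Ae^{-k_b^*/A}
\end{equation}
for every $N$, every $\Sigma$ with $k_b^*\le\alpha N$, every $\beta^*$, and Gaussian noise of every level $\sigma_\xi\ge0$. We say that $Z$ has property $\mathrm G_0(A)$ if this is required only for $\beta^*=0$.

\begin{Theorem}\label{thm:class}
Let $Z$ be an isotropic vector in $\R^p$.
\begin{itemize}
\item[i)] $\SB_\kappa^+$ implies $\mathrm G(A)$ and $\SB_\kappa$ implies $\mathrm G_0(A)$, with $A$ depending only on $\kappa,b,\alpha$. Under $\SB_\kappa$, inequality \eqref{eq:G} holds in fact for all $\beta^*\in V_{1:k_b^*}$.
\item[ii)] Conversely, if $p\ge p_0$, then $\mathrm G(A)$ implies $\SB_\kappa^+$ and $\mathrm G_0(A)$ implies $\SB_\kappa$, with $p_0$ and $\kappa$ depending only on $A,b,\alpha$.
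\end{itemize}
\end{Theorem}

\subsection{Our main result in the heavy-tailed case}
For independent coordinates, $\SB_\kappa$ reduces to the non-degeneracy of each coordinate. Theorems~\ref{thm:upper} and~\ref{thm:lower}, Lemma~\ref{lem:rates} and Proposition~\ref{prop:ex} then give the following counterpart of Theorem~\ref{thm:LS}\,ii).

\begin{Theorem}\label{thm:heavy}
Let $Z$ have independent centered coordinates with $\E z_j^2=1$ and $\E|z_j|\ge\theta>0$. There are $c,C$ depending only on $\theta,b,\alpha$ such that the following holds when $N\ge C$ and $k_b^*\le\alpha N$. On an event $\Omega$ of probability at least $1-Ce^{-cN}$ the estimator interpolates the data, and
\[
c\,(r^*)^2\le\E[\cE^2\mathbf 1_\Omega]\le C\,(r^*)^2 .
\]
If the noise is Gaussian, then $\cE\le C\big(r^*+N^{-1/2}\|\bX\beta^*_{k_b^*+1:p}\|\big)$ with probability at least $1-Ce^{-ck_b^*}$.
\end{Theorem}

\section{Two geometrical properties of small-ball matrices}\label{sec:geo}

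The analysis of \cite{LS} rests on the Dvoretzky--Milman theorem for $\bX^\top$ and on an isomorphy property of $\bX$. With two moments, the upper halves of both properties can fail. We show that the lower halves survive with exponentially high probability.

\subsection{A one-sided Dvoretzky--Milman theorem for ellipsoids}

\begin{Theorem}\label{thm:DM}
Let $Z$ satisfy $\SB_\kappa$ and let $0<\eps<1$. Let $\Gamma\succeq0$ have eigenvalues $\gamma_j$ with $\sum_j\min(1,\gamma_j)\ge(1+\eps)N$. There are $c,C$ depending only on $\kappa,\eps$ such that, with probability at least $1-Ce^{-cN}$,
\[
\bZ\Gamma\bZ^\top\succeq cNI_N .
\]
If $Z$ satisfies $\SB_\kappa^+$ and $e$ is a fixed unit vector, then $\bZ\Gamma\bZ^\top\succeq c\,(\bZ e)(\bZ e)^\top$ with the same probability.
\end{Theorem}

For $\Gamma=I_p$, the first bound is known for independent entries \cite{RV09,Tik,Liv} and for log-concave vectors \cite{FLM}. The difficulty in general is that $\SB_\kappa$ concerns one vector, while we need a small-ball bound, still exponential in the dimension, for all the sums $\sum a_iZ_i$.

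The next lemma makes this transfer. The use of the sharp Young inequality comes from the proofs of entropy power inequalities \cite{DCT,BC}, and the H\"older step is the concavity of Gallager's function \cite{Gal}. A prime denotes an independent copy.

\begin{Lemma}\label{lem:young}
Let $Y_1,\dots,Y_n$ be independent random vectors in $\R^m$, let $\sum a_i^2=1$ and $S=\sum a_iY_i$. Then
\[
\E e^{-\|S-S'\|^2/4}\le\prod_{i=1}^n\Big(\E e^{-\|Y_i-Y_i'\|^2/8}\Big)^{a_i^2}.
\]
\end{Lemma}

\begin{proof}
We may assume that no $a_i$ vanishes. Define $p_i\in(1,2]$ by $1-1/p_i=a_i^2/2$, so that $\sum(1-1/p_i)=1/2$. The sharp Young inequality \cite{Beck,BL} states that $\|f_1*\dots*f_n\|_{L_2}/\prod\|f_i\|_{L_{p_i}}$ is maximal for centered Gaussian densities with covariances proportional to $(1-1/p_i)I_m$.

Let $G$ be an independent standard Gaussian vector, with density $\varphi$. Let $f_i$, $\varphi_i$ and $f$ be the densities of $a_i(Y_i+G)$, $a_iG$ and $S+G$. Then
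\begin{equation}\label{eq:young}
\Big(\E e^{-\|S-S'\|^2/4}\Big)^{1/2}=\frac{\|f\|_{L_2}}{\|\varphi\|_{L_2}}\le\prod_i\frac{\|f_i\|_{L_{p_i}}}{\|\varphi_i\|_{L_{p_i}}}.
\end{equation}
Fix $i$, write $q=p_i$, and let $\psi=\varphi^q/\int\varphi^q$ be the density of $\mathcal N(0,I_m/q)$. By scaling and two applications of H\"older's inequality,
\begin{align*}
\frac{\|f_i\|_{L_q}^q}{\|\varphi_i\|_{L_q}^q}
&=\int\big(\E\psi(x-Y_i)^{1/q}\big)^qdx
\le\int\big(\E\psi(x-Y_i)\big)^{2-q}\big(\E\psi(x-Y_i)^{1/2}\big)^{2(q-1)}dx\\
&\le\Big(\int\big(\E\psi(x-Y_i)^{1/2}\big)^2dx\Big)^{q-1}=\Big(\E e^{-q\|Y_i-Y_i'\|^2/8}\Big)^{q-1}.
\end{align*}
Since $q\ge1$ and $(q-1)/q=a_i^2/2$, the claim follows from \eqref{eq:young}.
\end{proof}

To make the bound uniform in $a$ we compare volumes. This avoids a net, and with it any bound on the operator norm.

\begin{Proposition}\label{prop:vol}
Let $Y$ be a matrix with independent columns $Y_1,\dots,Y_n$. Assume that, for some $\nu>0$ and $L\ge1$, we have $\sup_v\bP(\|Y_i-v\|^2<\nu)\le e^{-\nu}$ and $\E\|Y_i\|^2\le L\nu$ for all $i$. Then
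\[
\bP\Big(\min_{\|a\|=1}\|Ya\|\le\sqrt\nu/16\Big)\le3(17L)^ne^{-\nu/64}.
\]
\end{Proposition}

\begin{proof}
Let $\rho=\sqrt\nu/4$. We have $\E e^{-\|Y_i-Y_i'\|^2/8}\le2e^{-\nu/8}$. For a unit vector $a$ and $S=Ya$, Lemma~\ref{lem:young} gives
\[
\bP(\|S\|\le\rho)^2\le\bP(\|S-S'\|\le2\rho)\le2e^{\rho^2-\nu/8}=2e^{-\nu/16}.
\]
Normalize the volume on $\R^n$ so that the unit ball has volume $1$. By Fubini's theorem, the set $\mathcal S=\{a:1\le\|a\|\le3,\ \|Ya\|\le\rho\}$ satisfies $\E\vol\mathcal S\le\sqrt2\,3^ne^{-\nu/32}$.

By Hadamard's inequality, the ellipsoid $\mathcal B=\{a:\|a\|^2+\|Ya\|^2/\rho^2\le1\}$ has volume at least $W^{-1/2}$, where $W=\prod_i(1+\|Y_i\|^2/\rho^2)$. Moreover $\E W\le(17L)^n$.

On the event of the statement there is $a_0$ with $\|a_0\|=2$ and $\|Ya_0\|\le\rho/2$, so that $a_0+\frac12\mathcal B\subset\mathcal S$. Hence either $W>e^{\nu/32}$ or $\vol\mathcal S\ge2^{-n}e^{-\nu/64}$. By Markov's inequality, these events have probability at most $(17L)^ne^{-\nu/32}$ and $\sqrt2\,6^ne^{-\nu/64}$.
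\end{proof}

\subsection{A lower isomorphy property}

\begin{Theorem}\label{thm:iso}
Let $Z$ satisfy $\SB_\kappa$, let $E$ be a subspace with $\dim E\le(1-\eps)N$, and let $T$ be a matrix with $p$ rows. There are $c,C$ depending only on $\kappa,\eps$ such that, with probability at least $1-Ce^{-cN}$,
\begin{equation}\label{eq:iso}
\sqrt N\|w\|\le C\big(\|\bZ w\|+\|T\|_{HS}\|v\|\big)\qquad\text{whenever } w-Tv\in E .
\end{equation}
\end{Theorem}

When $\dim E$ is a small multiple of $N$, this is the small-ball method of Koltchinskii and Mendelson \cite{KM}. We reduce the general case to that one by means of Theorem~\ref{thm:DM}.

\section{The approach: two lower bounds control the risk}\label{sec:approach}

Theorems~\ref{thm:DM} and~\ref{thm:iso} will provide a constant $M$ such that
\begin{equation}\label{eq:two}
K:=\bX\bX^\top\succeq M^{-2}N\lambda I_N,\qquad
\|\Sigma^{1/2}v\|\le M\Big(\frac{\|\bX v\|}{\sqrt N}+\sqrt\lambda\|v\|\Big)\quad\text{for all }v\in\R^p .
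\end{equation}
Bounds of this type lead to a noise term of order $\|\xi\|^2/N$ in \cite{CL}. To reach the order $\sigma_\xi^2d/N$, we observe that a row with an abnormally large tail adds only one dimension to the problem, however large it is.

\begin{Proposition}\label{prop:det}
Assume \eqref{eq:two}, and put $U_i=\min\{1,\|\Sigma_{k_\lambda+1:p}Z_i\|^2/(h_1N\lambda^2)\}$. There is $C$ depending only on $M$ such that, for all $\beta\in\R^p$ and $0\le k\le\rank\Sigma$,
\begin{gather}
\|D\|_{op}^2\le\frac{Ch_1}N,\qquad \|D\|_{HS}^2\le\frac CN\Big(d+h_1\sum_{i=1}^NU_i\Big),\label{eq:D}\\
\|\Sigma^{1/2}Q\beta\|\le C\Big(\lambda\|\Sigma_{1:k}^{-1/2}\beta\|+\|\Sigma_{k+1:p}^{1/2}\beta\|+\frac{\|\bX\beta_{k+1:p}\|}{\sqrt N}\Big).\label{eq:Q}
\end{gather}
\end{Proposition}

\begin{proof}
For $v=\bX^+x$ we have $\bX v=x$ and $\sqrt\lambda\|v\|\le M\|x\|/\sqrt N$. Thus $\|D\|_{op}^2\le C/N$ by \eqref{eq:two}. Also $\|D\|_{op}^2\le M^2\sigma_1/(N\lambda)$. The first bound follows because $\min(1,\sigma_1/\lambda)\le2h_1$.

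Let $I=\{i:U_i=1\}$, and let $W$ be spanned by $V_{1:k_\lambda}$ and the vectors $\Sigma Z_i$, $i\in I$. Since $D=\Sigma\bZ^\top K^{-1}$,
\[
\|D\|_{HS}^2=\|P_WD\|_{HS}^2+\|P_{W^\perp}D\|_{HS}^2\le(k_\lambda+|I|)\|D\|_{op}^2+\|K^{-1}\|_{op}^2\sum_{i\notin I}\|\Sigma_{k_\lambda+1:p}Z_i\|^2 .
\]
With \eqref{eq:klambda}, this is the second bound.

Finally, \eqref{eq:two} gives $\|\Sigma^{1/2}Q\|_{op}\le M\sqrt\lambda$, hence $\|\Sigma^{1/2}Q\Sigma^{1/2}\|_{op}\le M^2\lambda$. This handles $\beta_{1:k}$. For the rest of $\beta$ we use $\Sigma^{1/2}Q=\Sigma^{1/2}-D\bX$.
\end{proof}

\section{Main estimation results}\label{sec:upper}

\begin{Theorem}\label{thm:upper}
Let $Z$ satisfy $\SB_\kappa$ and assume that $d\le(1-\eps)N$. There are $c,C$ depending only on $\kappa,\eps$ such that the following holds. On each of the events below, $\hat\beta$ interpolates the data.
\begin{itemize}
\item[a)] There is an event $\Omega$, determined by $\bZ$, with $\bP(\Omega)\ge1-Ce^{-cN}$ and $\E[\cE^2\mathbf 1_\Omega]\le C\bar r^2$.
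\item[b)] Let the noise be Gaussian, $0\le k\le\rank\Sigma$ and $0\le t\le cN$. With probability at least $1-Ce^{-t}$,
\[
\cE^2\le C\Big(B_k+\frac{\|\bX\beta^*_{k+1:p}\|^2}N+\sigma_\xi^2\frac{d+h_1t}N\Big).
\]
\item[c)] If moreover $Z$ satisfies $\SB_\kappa^+$, then $\cE^2\le C(\bar r^2+\sigma_\xi^2h_1t/N)$ with the same probability.
\item[d)] Let $q,q'>2$. If $\|\inr{Z,e}\|_{L_q}\le L$ for all unit vectors $e$ and $\|\xi_1\|_{L_{q'}}\le L\sigma_\xi$, then $\cE\le C\bar r$ with probability at least $1-C'(N^{1-q/2}+d^{1-q'/2})$. Here $C'$ also depends on $q,q',L$.
\end{itemize}
\end{Theorem}

\subsection{Comparison with the previous results}
The next lemma shows that Theorem~\ref{thm:upper} covers all the covariances of Theorem~\ref{thm:LS}, with the same rate.

\begin{Lemma}\label{lem:rates}
If $k=k_b^*\le\alpha N$, then $d\le(1-\eps)N$ for $\eps=(1-1/b)(1-\alpha)$. Moreover, with constants depending only on $b,\alpha$,
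\[
\lambda\asymp\frac{\Tr\Sigma_{k+1:p}}N,\qquad d\asymp k+\frac{N^2\Tr\Sigma_{k+1:p}^2}{(\Tr\Sigma_{k+1:p})^2},\qquad B\asymp B_k,\qquad\bar r\asymp r^* .
\]
In the other direction, if $32b^2d\le N$, then $k_b^*\le16b^2d$.
\end{Lemma}

Taking $t=cd$ in c) gives the rate $r^*$ with probability $1-Ce^{-cd}$. The exponent $d$ is never of smaller order than $k_b^*$, and it can be much larger. One large eigenvalue followed by $N^{3/2}$ equal ones gives $k_b^*=1$ and $d\asymp\sqrt N$.

\subsection{On the assumptions in Theorem~\ref{thm:upper}}
The restriction on $d$ cannot be dropped. For $\Sigma=I_p$, $\beta^*=0$ and Gaussian data, $d/N=N/p$ and $\cE^2$ is of order $\sigma_\xi^2N/(p-N)$, whereas $\bar r\le\sigma_\xi$.

The restriction $t\le cN$ cannot be dropped either. For a Rademacher design with $p=2N$, the first two rows coincide with probability $4^{-N}$, and interpolation is then impossible.

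Finally, the leading constant is not universal in our class. If $Z=\rho G$, with $G$ standard Gaussian and $\rho>0$ independent of $G$, then $\hat\beta$ is the Gaussian estimator with noise $\xi_i/\rho_i$. The variance term is therefore multiplied by $\E\rho^{-2}$.

\section{Lower bounds on the prediction risk and the condition for benign overfitting}\label{sec:lower}

For $s\ge1$, put $\pi(s)=\sup_{\|e\|=1}\bP(\|\bZ e\|>s\sqrt N)$. By isotropy, $\pi(s)\le s^{-2}$.

\begin{Theorem}\label{thm:lower}
Let $Z$ satisfy $\SB_\kappa$ and let $s\ge1$. The constants below depend only on $\kappa$ in a), and only on $\kappa,\eps$ in b) and c).
\begin{itemize}
\item[a)] For every $\Sigma$, with probability at least $1-3\pi(s)-Ce^{-cN}$,
\[
\|D\|_{HS}^2\ge\frac{cd}{s^2N}\qquad\text{and}\qquad\|D\|_{op}^2\ge\frac{ch_1^2}{s^2N}.
\]
\item[b)] If $d\le(1-\eps)N$, then $\|\Sigma^{1/2}Q\beta^*\|^2\ge cs^{-16}B$ with probability at least $1-4\pi(s)-Ce^{-cN}$.
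\item[c)] If moreover $N\ge C$ and the noise is Gaussian, then for all $t\ge0$,
\[
\bP\big(\cE^2\ge c(\bar r^2+\sigma_\xi^2h_1^2t/N)\big)\ge ce^{-t}.
\]
\end{itemize}
\end{Theorem}

We have not optimized the power of $s$ in b). The assumption $\sigma_1N\ge c\Tr\Sigma_{k_b^*+1:p}$ of Theorem~\ref{thm:LS} means that $h_1\asymp1$. In that case our bounds match at all confidence levels in their range: for Gaussian noise, every design satisfying $\SB_\kappa^+$ and $C\le t\le cN$, the $(1-e^{-t})$-quantile of $\cE^2$ is of order $\bar r^2+\sigma_\xi^2t/N$.

\begin{Corollary}\label{cor:BO}
Consider a sequence of models with $N\to\infty$. Assume that the designs satisfy $\SB_\kappa$ for a fixed $\kappa$, and that the noise has a fixed law with $0<\sigma_\xi<\infty$. Then $\cE\to0$ in probability if and only if $d/N\to0$ and $B\to0$, that is, if and only if $r^*\to0$.
\end{Corollary}

The corollary has no side condition on the spectrum or on the signal.

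\section{The heavy-tailed case and other examples}\label{sec:ex}

\begin{Proposition}\label{prop:ex}
Let $Z$ be isotropic and $0<\theta\le1$. In each case below, $\kappa$ depends only on the constants in the assumption. The vector $Z$ satisfies $\SB_\kappa$ if
\begin{itemize}
\item[a)] its coordinates are independent and centered, with $\E|z_j|\ge\theta$; or
\item[b)] it is centered and log-concave; or
\item[c)] $Z=\sqrt{1-\theta^2}\,W+\theta G$, with $W$ any isotropic vector and $G$ an independent standard Gaussian vector.
\end{itemize}
It satisfies $\SB_\kappa^+$ if
\begin{itemize}
\item[d)] it satisfies $\SB_\theta$ and has uniformly sub-Gaussian marginals; or
\item[e)] $\bP(|f(Z)-\E f(Z)|\ge x)\le2e^{-\theta x^2}$ for all $x>0$ and all convex $1$-Lipschitz functions $f$; or
\item[f)] $Z=\rho W$, where $W$ satisfies $\SB_\theta^+$ and $\rho\ge\theta$ is independent of $W$, with $\E\rho^2=1$.
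\end{itemize}
\end{Proposition}

By H\"older's inequality, a bound on any moment of order $q>2$ implies the condition on $\E|z_j|$ in a). So a), b) and e) contain the designs of Theorem~\ref{thm:LS}, as well as the independent, log-concave and convexly concentrated designs of \cite{CM,ALSS}. The condition on $\E|z_j|$ is also necessary, since $\SB_\kappa$ with $m=1$ gives $\E|z_j|\ge\kappa^{3/2}/2$.

These examples answer our second question. By f), a design with only two moments may have the full Gaussian property. Independent coordinates behave differently. Taking $e$ to be the $j$-th coordinate vector and $E$ the span of $m$ others, we see that $\SB_\kappa^+$ forces $\bP(z_j^2>2m/\kappa)\le2e^{-\kappa m}$ for all $m<p$. Independent heavy-tailed coordinates must therefore lose something in the deviation, and by Theorem~\ref{thm:upper}\,b) the loss comes only from $\beta^*_{k+1:p}$.

Designs whose small-ball probabilities are only polynomially small, which the general hypotheses of \cite[Section 6]{LS} and \cite{GLS} allow, need not satisfy $\SB_\kappa$. Proposition~\ref{prop:det} still applies to them on the event \eqref{eq:two}.

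\section{Conclusion}
\begin{itemize}
\item A design absorbs noise at the Gaussian rate, with Gaussian confidence, exactly when its projections are rarely small. Concentration, symmetry and independence of the coordinates play no role.
\item The Gaussian bound extends to all signals exactly when, in addition, a single marginal rarely dominates a projection.
\item Two questions are not settled here. One is the order of the risk under $\SB_\kappa$ when $d/N\to1$, where we only show that overfitting is not benign. The other is the description of the designs that achieve $r^*$ at a fixed confidence level.
\end{itemize}

\appendix

\section{Proofs of Theorems~\ref{thm:DM} and~\ref{thm:iso}}

A probability bound $1-Ce^{-cN}$ is trivial for bounded $N$, so we assume that $N$ is large whenever we prove one. We use two elementary facts.
\begin{itemize}
\item[(F1)] Consider a family of events, indexed by a probability space, each of probability at least $1-\delta$. With probability at least $1-2\delta$, the indices of the events that occur have measure at least $1/2$. This follows from Fubini's theorem and Markov's inequality.
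\item[(F2)] If $U_i\in[0,1]$ are independent, then $\bP(\sum U_i>2\,\E\sum U_i+t)\le e^{-t}$, because $\E e^{U_i}\le e^{2\E U_i}$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:DM}}
Let $m=\lfloor\eps N\rfloor\ge2$, $\nu=\kappa m/3$ and $L=3/\kappa$. Partition $\{1,\dots,N\}$ into at most $C$ blocks of size at most $c_1N$, where $c_1$ is so small that $(17L)^{c_1N}\le e^{\nu/128}$.

\emph{Step 1: $\Gamma=P_E$ with $\dim E=N+m$.} Fix a block $J$ and condition on $(Z_i)_{i\notin J}$. Choose measurably an $m$-dimensional subspace $F\subset E$ orthogonal to these vectors, and put $Y_i=P_FZ_i$ for $i\in J$.

Given $v\in F$, write $F$ as an orthogonal sum $F'\oplus\R\bar v$, with $\|\bar v\|=1$ and $v\in\R\bar v$. Then $\|Y_i-v\|\ge\|P_{F'}Z_i\|$. By $\SB_\kappa$ and $\kappa(m-1)\ge\nu$, Proposition~\ref{prop:vol} applies in $F$. Hence, with probability at least $1-Ce^{-cN}$, for all $a\in\R^N$,
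\[
\|P_E\bZ^\top a\|\ge\|P_F\bZ^\top a\|=\Big\|\sum_{i\in J}a_iY_i\Big\|\ge c\sqrt N\Big(\sum_{i\in J}a_i^2\Big)^{1/2}.
\]
Squaring and summing over the blocks gives $\bZ P_E\bZ^\top\succeq cNI_N$. The device of projecting a block of columns away from the others comes from \cite{RV09}.

\emph{Step 2: the second bound for $\Gamma=P_E$.} Keep $J$ and $F$. Now put $\rho_i^2=1+\|P_FZ_i\|^2/m$ and $Y_i=P_FZ_i/\rho_i$, so that $\|Y_i\|^2\le m$. By $\SB_\kappa^+$, with probability at least $1-e^{-\nu}$ we have $\|P_{F'}Z_i\|^2\ge\kappa(m-1+\inr{Z_i,\bar v}^2)$. In that case
\[
m\rho_i^2=m+\inr{Z_i,\bar v}^2+\|P_{F'}Z_i\|^2\le\frac3\kappa\|P_{F'}Z_i\|^2,
\]
and so $\|Y_i-v\|^2\ge\nu$. Thus Proposition~\ref{prop:vol} applies to the normalized vectors too.

Let $W_i=\inr{Z_i,e}^2/\rho_i^2$, and let $l\le m$ be a positive integer. The average of $\|P_HZ_i\|^2$ over the $l$-dimensional subspaces $H\subset F$ is $\frac lm\|P_FZ_i\|^2$. By $\SB_\kappa^+$ and (F1), this average is at least $\frac\kappa2\inr{Z_i,e}^2$ with probability at least $1-2e^{-\kappa l}$. Therefore
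\[
\bP(W_i>2l/\kappa)\le2e^{-\kappa l}\qquad(1\le l\le m).
\]
The variable $\tilde W_i=\min(W_i,2m/\kappa)$ thus satisfies $\bP(\tilde W_i>x)\le6e^{-\kappa^2x/2}$ for all $x\ge0$, so that $\E e^{\kappa^2\tilde W_i/4}\le7$. By independence, $\sum_{i\in J}W_i\le12N/\kappa^2$ with probability at least $1-e^{-N}-2Ne^{-\kappa m}$. On the resulting event, for all $a$,
\[
\Big|\sum_{i\in J}a_i\inr{Z_i,e}\Big|\le C\sqrt N\Big(\sum_{i\in J}a_i^2\rho_i^2\Big)^{1/2}\le C\Big\|\sum_{i\in J}a_i\rho_iY_i\Big\|\le C\|P_E\bZ^\top a\| .
\]
Summing over the blocks gives $|\inr{a,\bZ e}|\le C\|P_E\bZ^\top a\|$, as required.

\emph{Step 3: general $\Gamma$.} The vector $(\min(1,\gamma_j))_j$ dominates a vector of $[0,1]^p$ whose coordinates sum to $N+m$. The latter is a convex combination of indicator vectors of sets of size $N+m$. So $\Gamma$ dominates a convex combination of projections of rank $N+m$. By (F1), with probability at least $1-Ce^{-cN}$, the conclusions above hold for projections of total weight at least $1/2$. The other terms of the combination are positive semi-definite. \qed

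\subsection{Proof of Theorem~\ref{thm:iso}}
We begin with the argument of \cite{KM}.

\begin{Lemma}\label{lem:KM}
Under $\SB_\kappa$, there are $c_0\in(0,1)$ and $C$ depending only on $\kappa$ such that, for every $N$, if $\dim E\le c_0N$ then \eqref{eq:iso} holds with probability at least $1-e^{-c_0N}$.
\end{Lemma}

\begin{proof}
Let $\mu=\kappa^{3/2}/8$, $c_0=\mu^2/64$ and $\psi(x)=\min(1,|x|)$. By $\SB_\kappa$ with $m=1$, we have $\E\psi(\inr{Z,w})\ge4\mu$ for all unit vectors $w$.

By homogeneity, it suffices to bound $\|\bZ w\|$ from below on the set $\mathcal W$ of unit vectors $w\in E+Tv$ with $\|T\|_{HS}\|v\|\le\sqrt{c_0N}$. Such a vector equals $P_Ew+P_{E^\perp}Tv$. With independent signs $\epsilon_i$, symmetrization, contraction and isotropy give
\[
\E\sup_{w\in\mathcal W}\Big|\frac1N\sum_i\psi(\inr{Z_i,w})-\E\psi(\inr{Z,w})\Big|
\le\frac4N\E\sup_{w\in\mathcal W}\Big|\sum_i\epsilon_i\inr{Z_i,w}\Big|\le8\sqrt{c_0}=\mu .
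\]
By the bounded differences inequality, the supremum on the left is at most $2\mu$ with probability at least $1-e^{-2\mu^2N}$. Then $\|\bZ w\|/\sqrt N\ge\frac1N\sum_i\psi(\inr{Z_i,w})\ge2\mu$ on $\mathcal W$.
\end{proof}

We turn to the theorem. Let $k=\dim E$, $n=\lceil\eps N\rceil$ and $l=\lfloor c_0n/2\rfloor$. If $k\le2l$, the lemma applies directly, so assume $k>2l$. We may also assume $\|T\|_{HS}=1$, the case $T=0$ being obtained with $v=0$. Let $\bZ'$ consist of the first $k-l$ rows of $\bZ$ and $\bZ''$ of the last $n$ rows. These two sets of rows are disjoint.

Put $A=\bZ'P_E$. Since $k-l>l\ge cN$, Theorem~\ref{thm:DM} applies to $\bZ'$ with $\Gamma=P_E$. With probability at least $1-Ce^{-cN}$, the matrix $A$ has rank $k-l$ and $\|A^+\|_{op}\le C/\sqrt N$.

The expected number of rows of $\bZ'T$ with squared norm larger than $4N/l$ is at most $l/4$. By (F2), there are at most $l$ such rows with probability at least $1-e^{-l/2}$. Then $\bZ'T=T_1+T_2$, with $\rank T_1\le l$ and $\|T_2\|_{HS}^2\le4N^2/l\le CN$.

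Let $w=f+Tv$ with $f\in E$. The vector $f_0=f-A^+Af$ lies in $E\cap\ker A$, which has dimension $l$, and $Af=\bZ'w-\bZ'Tv$. Therefore
\[
w=(f_0-A^+T_1v)+A^+\bZ'w+(T-A^+T_2)v .
\]
The first term lies in a subspace of dimension at most $2l\le c_0n$ that depends only on $\bZ'$. The block matrix $[A^+,\ T-A^+T_2]$ depends only on $\bZ'$ and has Hilbert--Schmidt norm at most $C$. We apply Lemma~\ref{lem:KM} to $\bZ''$, conditionally on $\bZ'$, with this subspace and this matrix. It gives $\sqrt n\|w\|\le C(\|\bZ''w\|+\|\bZ'w\|+\|v\|)$ for all such $w$ and $v$, which is \eqref{eq:iso}. \qed

\section{Proofs of Theorem~\ref{thm:upper} and Lemma~\ref{lem:rates}}\label{app:upper}

\subsection{The stochastic event behind Theorem~\ref{thm:upper}}
In the proofs of Theorems~\ref{thm:upper} and~\ref{thm:lower} we make two reductions. The assumptions on $Z$ pass to its projection onto the range of $\Sigma$, so we take $\Sigma$ invertible. Replacing $(\Sigma,\beta^*)$ by $(\Sigma/\lambda,\sqrt\lambda\beta^*)$ changes none of $\cE$, $D$, $h_j$, $B$ and $B_k$, so we take $\lambda=1$.

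Since $\min(1,2\sigma_j)\ge2h_j-h_j^2$, we have
\begin{equation}\label{eq:mass}
\sum_j\min(1,2\sigma_j)\ge2N-d\ge(1+\eps)N .
\end{equation}
Theorem~\ref{thm:DM} with $\Gamma=2\Sigma$ gives the first inequality of \eqref{eq:two}.

Let $E$ be spanned by the $u_j$ with $\sigma_j>4/\eps$. These indices satisfy $h_j^2\ge1-\eps/2$, so $\dim E\le d/(1-\eps/2)\le(1-\eps/2)N$. The other indices satisfy $\sigma_j\le(1+4/\eps)h_j$, so $T=\Sigma^{1/2}P_{E^\perp}$ has $\|T\|_{HS}^2\le CN$.

Write $\Sigma^{1/2}\beta^*_{k_\lambda+1:p}=\tau e$, with $\|e\|=1$ and $\tau\ge0$. Theorem~\ref{thm:iso}, applied to $E+\R e$ and $T$, gives
\begin{equation}\label{eq:free}
\|\Sigma^{1/2}v-xe\|\le C\big(N^{-1/2}\|\bX v-x\bZ e\|+\|v\|\big)\qquad\text{for all }v\in\R^p,\ x\in\R .
\end{equation}
The case $x=0$ is the second inequality of \eqref{eq:two}. Let $\Omega$ be the event on which \eqref{eq:two} and \eqref{eq:free} hold. Then $\bP(\Omega)\ge1-Ce^{-cN}$, and $\bX$ has rank $N$ on $\Omega$.

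\subsection{End of the proof of Theorem~\ref{thm:upper}}
By \eqref{eq:klambda}, $h_1\E\sum U_i\le4d$. Part a) follows by taking expectations in \eqref{eq:D} and in the square of \eqref{eq:Q}, with $k=k_\lambda$.

By (F2), on $\Omega$ and outside an event of probability $e^{-t}$,
\begin{equation}\label{eq:HS}
\|D\|_{HS}^2\le C(d+h_1t)/N .
\end{equation}
For Gaussian noise, $\|D\xi\|\le\sigma_\xi(\|D\|_{HS}+\sqrt{2t}\|D\|_{op})$ with conditional probability at least $1-e^{-t}$. With \eqref{eq:dec}, \eqref{eq:D} and \eqref{eq:Q}, this proves b).

For c), Theorem~\ref{thm:DM} also gives $K\succeq c(\bZ e)(\bZ e)^\top$, that is, $(\bZ e)^\top K^{-1}\bZ e\le C$. The vector $v=\bX^+\bX\beta^*_{k_\lambda+1:p}=\tau\bX^+\bZ e$ then satisfies $\bX v=\tau\bZ e$ and $\|v\|\le C\tau$. By \eqref{eq:free} with $x=\tau$,
\[
\|\Sigma^{1/2}Q\beta^*_{k_\lambda+1:p}\|=\|\Sigma^{1/2}v-\tau e\|\le C\tau .
\]
Using \eqref{eq:Q} for $\beta^*_{1:k_\lambda}$, we obtain $\|\Sigma^{1/2}Q\beta^*\|^2\le CB_{k_\lambda}\le CB$. The noise is treated as in b).

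For d) we use the Fuk--Nagaev inequality of Einmahl and Li \cite{EL}. For independent centered random vectors $W_i$, with $S=\sum W_i$ and $\Lambda=\|\E SS^\top\|_{op}$, it states that for $q>2$ and $x>0$,
\[
\bP(\|S\|\ge2\,\E\|S\|+x)\le e^{-x^2/(3\Lambda)}+C_qx^{-q}\sum_i\E\|W_i\|^q .
\]
First let $W_i$ be the $i$-th basis vector of $\R^N$ multiplied by $\inr{Z_i,e}$ and by an independent sign, and let $x=\sqrt N$. This shows that $\|\bX\beta^*_{k_\lambda+1:p}\|\le3\tau\sqrt N$ with probability at least $1-C'N^{1-q/2}$.

Next, condition on a design in $\Omega$ that satisfies \eqref{eq:HS} with $t=d$. Let $W_i=\xi_iD_i$, where $D_i$ is the $i$-th column of $D$, and let $x=\sigma_\xi\sqrt{d/N}$. We have $\sum_i\|D_i\|^{q'}\le\|D\|_{op}^{q'-2}\|D\|_{HS}^2\le C'dN^{-q'/2}$. Hence $\|D\xi\|\le Cx$ with probability at least $1-e^{-cd}-C'd^{1-q'/2}$. The exponential terms are absorbed in $C'$, and \eqref{eq:Q} completes the proof. \qed

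\subsection{Proof of Lemma~\ref{lem:rates}}
Let $S=\Tr\Sigma_{k+1:p}$. The definition of $\lambda$ gives $S/(\sigma_{k+1}+\lambda)\le N\le k+S/\lambda$. Hence
\[
(1-1/b)\frac SN\le\lambda\le\frac S{(1-\alpha)N},\qquad h_j\le\frac{N\sigma_{k+1}}S\le\frac1b\quad(j>k).
\]
It follows that $N-d\ge\sum_{j>k}h_j(1-h_j)\ge(1-1/b)(N-k)$, and that $h_j\asymp\sigma_j/\lambda$ for $j>k$. For $j\le k$, the minimality of $k$ gives $\sigma_j>S/(bN)\ge(1-\alpha)\lambda/b$, so $h_j\asymp1$. Together with $\sigma_j(1-h_j)^2=h_j^2\lambda^2/\sigma_j$, these estimates give all the equivalences.

For the last claim, let $l=\#\{j:h_j>1/(4b)\}$, so that $l\le16b^2d\le N/2$. Then $0<\sigma_{l+1}\le\lambda/(4b-1)$ and $\Tr\Sigma_{l+1:p}\ge\lambda(N-l)\ge bN\sigma_{l+1}$. Thus $k_b^*\le l$. \qed

\section{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:BO}}

\subsection{The variance term}
For any unit eigenvector $u$ of $\Sigma$, the definition of $D$ gives
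\begin{equation}\label{eq:row}
\inr{u,\bX^+\bX u}=\inr{D^\top u,\bZ u}\le\|D^\top u\|\,\|\bZ u\| .
\end{equation}
Let $\theta=c_0/4$, with $c_0$ from Lemma~\ref{lem:KM}. Choose $\lambda'>1$ such that the weights $g_j=\sigma_j/(\sigma_j+\lambda')$ sum to $\theta N$. The ratio $g_j/h_j$ increases with $\sigma_j$, and its mean under the weights $h_j/N$ is $\theta$. Hence $g_1\ge\theta h_1$, and Chebyshev's association inequality gives $\sum g_jh_j\ge\theta d$. By the Cauchy--Schwarz inequality, $\sum g_j^2\ge\theta^2d$.

Let $E$ be spanned by the $u_j$ with $\sigma_j>\lambda'$, and let $T=\Sigma^{1/2}P_{E^\perp}$. Then $\dim E\le2\theta N$ and $\|T\|_{HS}^2\le\lambda'N$. Fix $j$ and apply Lemma~\ref{lem:KM} to $E+\R u_j$ and $T$. With probability at least $1-e^{-c_0N}$, every $v\in\ker\bX$ satisfies
\[
\sigma_j\inr{v,u_j}^2\le\|\Sigma^{1/2}v\|^2\le C\lambda'\big(\|v\|^2-\inr{v,u_j}^2\big).
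\]
Take $v=Qu_j$ and put $\gamma=\inr{u_j,\bX^+\bX u_j}$. Since $\inr{v,u_j}=\|v\|^2=1-\gamma$, we obtain $\sigma_j(1-\gamma)\le C\lambda'\gamma$, and so $\gamma\ge cg_j$.

By \eqref{eq:row}, $\|D^\top u_j\|\ge cg_j/(s\sqrt N)$ with probability at least $1-\pi(s)-e^{-c_0N}$. The case $j=1$ bounds $\|D\|_{op}$. Fact (F1), with weights proportional to $g_j^2$, bounds $\|D\|_{HS}^2=\sum_j\|D^\top u_j\|^2$. This proves a).

\subsection{The bias term}
Let $0<\eta\le1$ be a number to be chosen, and put $x=\|\Sigma^{1/2}Q\beta^*\|$. Write $\beta^*=\beta'+\beta''$, where $\beta''$ is the part of $\beta^*$ on the eigenvalues smaller than $\eta$. Put $f=(\Sigma+I_p)^{-1}\beta'$, and let $\Pi$ be the projection onto the orthogonal complement of $\beta'$. We work on the event where
\begin{itemize}
\item \eqref{eq:two} holds;
\item $\bX\Pi\bX^\top\succeq cNI_N$;
\item $\|\bX v\|\le s\sqrt N\|\Sigma^{1/2}v\|$ for the four vectors $v=\beta^*_{k_\lambda+1:p},\ \beta'',\ \Sigma\beta'',\ f$.
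\end{itemize}
The second item is Theorem~\ref{thm:DM} for $\Gamma=2\Sigma^{1/2}\Pi\Sigma^{1/2}$. Indeed, by interlacing, passing from $2\Sigma$ to $\Gamma$ lowers the sum in \eqref{eq:mass} by at most $1$. So the event has probability at least $1-4\pi(s)-Ce^{-cN}$. None of the constants below depends on $\eta$ or $s$.

\emph{The small eigenvalues.} We have $\beta^*=Q\beta^*+\bX^\top a$, with
\[
a=K^{-1}\bX\beta^*=D^\top\Sigma^{-1/2}\beta^*_{1:k_\lambda}+K^{-1}\bX\beta^*_{k_\lambda+1:p}.
\]
By \eqref{eq:klambda}, \eqref{eq:two} and \eqref{eq:D}, $\|a\|\le Cs\sqrt{B/N}$. Let $\tau=\|\Sigma^{1/2}\beta''\|$. Taking the inner product of $\beta^*$ with $\Sigma\beta''$ gives $\tau^2\le x\tau+\|a\|s\sqrt N\eta\tau$. Therefore
\begin{equation}\label{eq:small}
\tau\le x+Cs^2\eta\sqrt B .
\end{equation}

\emph{The large eigenvalues.} Write $\beta'=Q\beta'+\bX^\top a'$. Applying $\Pi$ gives $\Pi\bX^\top a'=-\Pi Q\beta'$, so $\sqrt N\|a'\|\le C\|Q\beta'\|$. Let $\omega^2=\inr{\beta',f}$. Both $\|f\|$ and $\|\Sigma^{1/2}f\|$ are at most $\omega$, so
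\[
\omega^2=\inr{Q\beta',f}+\inr{a',\bX f}\le Cs\|Q\beta'\|\,\omega .
\]
On the other hand, $\|Q\beta'\|^2=\inr{\Sigma^{1/2}Q\beta',\Sigma^{-1/2}\beta'}$ and $\|\Sigma^{-1/2}\beta'\|\le\sqrt{2/\eta}\,\omega$. Moreover $\|\Sigma^{1/2}Q\beta'\|\le x+Cs\tau$, by \eqref{eq:Q} for $\beta''$ with $k=0$. Combining these bounds,
\begin{equation}\label{eq:large}
\omega\le Cs^2\eta^{-1/2}(x+s\tau).
\end{equation}

Since $\sqrt B\le\omega+\tau$, \eqref{eq:small} and \eqref{eq:large} give $\sqrt B\le C_1s^3\eta^{-1/2}x+C_1s^5\eta^{1/2}\sqrt B$ for a constant $C_1\ge1$. The choice $\eta=(2C_1s^5)^{-2}$ yields $\sqrt B\le4C_1^2s^8x$, which is b).

\subsection{End of the proofs}
Let $\mathcal R=\E[\cE^2\mid\bZ]$. By Jensen's inequality, $\E[\cE\mid\bZ]\ge\|\Sigma^{1/2}Q\beta^*\|$. By symmetrization and the Khintchine--Kahane inequality,
\[
2\,\E[\cE\mid\bZ]\ge\E\big[\|D(\xi-\xi')\|\bigm|\bZ\big]\ge c\,\E|\xi_1|\,\|D\|_{HS}.
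\]
The Paley--Zygmund inequality then gives
\begin{equation}\label{eq:PZ}
\bP(\cE^2\ge c\mathcal R\mid\bZ)\ge c,
\end{equation}
with $c$ depending only on $\E|\xi_1|/\sigma_\xi$.

For $s=4$ and $N\ge C$, the events of a) and b) hold together with probability at least $1/2$. On them $\mathcal R\ge c\bar r^2$, so \eqref{eq:PZ} proves c) when $\bar r^2\ge\sigma_\xi^2h_1^2t/N$. In the other case, consider the coordinate of \eqref{eq:dec} along a top left singular vector of $D$. It is conditionally Gaussian with variance $\sigma_\xi^2\|D\|_{op}^2$. Its square exceeds $t$ times this variance with probability at least $ce^{-t}$, whatever its mean. This proves c).

In Corollary~\ref{cor:BO}, sufficiency follows from Theorem~\ref{thm:upper}\,a) and Markov's inequality. Conversely, if $\cE\to0$ in probability, then $\mathcal R\to0$ in probability by \eqref{eq:PZ}. Part a) with $s=4$ forces $d/N\to0$, and part b) then forces $B\to0$. The equivalence with $r^*\to0$ follows from Lemma~\ref{lem:rates}. \qed

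\section{Proof of Theorem~\ref{thm:class}}

Part i) follows from Lemma~\ref{lem:rates} and Theorem~\ref{thm:upper}\,b) and c), with $k=k_b^*$ and $t=ck_b^*$. For part ii) we first separate large and small dimensions.

\begin{Lemma}\label{lem:patch}
Let $Z$ be isotropic, with $\bP(\inr{Z,f}^2\ge c_1)\ge c_1$ for all unit vectors $f$. If $\bP(\|P_EZ\|^2<c_1m)\le C_1e^{-c_1m}$ for all $m$ and all $m$-dimensional subspaces $E$, then $\SB_\kappa$ holds with $\kappa=\kappa(c_1,C_1)$. If the same bound holds with the threshold $c_1(m+\inr{Z,e}^2)$ for all unit vectors $e$, then $\SB_\kappa^+$ holds.
\end{Lemma}

\begin{proof}
For $m\ge m_1(c_1,C_1)$ we have $C_1e^{-c_1m}\le e^{-c_1m/2}$. For $m<m_1$, pick a unit vector $f\in E$. By Markov's inequality, with probability at least $c_1/2$ we have both $\|P_EZ\|^2\ge\inr{Z,f}^2\ge c_1$ and $\inr{Z,e}^2\le2/c_1$. So $\kappa=c_1/(2m_1+2/c_1)$ works in both cases.
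\end{proof}

Assume $\mathrm G_0(A)$. From now on constants depend on $A,b,\alpha$. For an integer $m$, put $N=\lfloor m/(b+1)\rfloor$, $k=\lfloor\alpha N\rfloor$ and $\delta_m=Ae^{-k/A}\le Ce^{-cm}$. Choose $p_0$ such that $k\ge1$ and $\delta_m\le1/8$ for all $m\ge p_0$.

Given $E$ of dimension $m\ge p_0$, let $\Sigma_E$ have range $E$, with $k$ eigenvalues equal to $m$ and $m-k$ eigenvalues equal to $1$. For $j<k$ we have $\Tr(\Sigma_E)_{j+1:p}/\sigma_{j+1}\le k+1\le N$, while $m-k\ge bN$. Hence $k_b^*=k$. This remains true if we increase the top eigenvalue, or add one eigenvalue smaller than $1$. For $\beta^*=0$ and $\sigma_\xi=1$ we have $r^*\le1$, whatever the top eigenvalue.

\emph{Step 1: large subspaces.} Take $\Sigma=\Sigma_E$, $\beta^*=0$ and $\sigma_\xi=1$. On the event in \eqref{eq:G}, the vector $w=\Sigma^{1/2}\hat\beta\in E$ satisfies $\bZ w=\xi$ and $\|w\|\le A$. Thus $|\xi_1|\le A\|P_EZ_1\|$. By independence, for every $\theta>0$,
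\[
\bP(\|P_EZ\|^2<\theta m)\,\bP(|\xi_1|\ge A\sqrt{\theta m})\le\delta_m .
\]
The second factor is at least $ce^{-A^2\theta m}$. For a small constant $\theta$ we get
\begin{equation}\label{eq:nec1}
\bP(\|P_EZ\|^2<\theta m)\le Ce^{-cm},
\end{equation}
and this extends to $m<p_0$ after increasing $C$. Since $\xi$ has a density, the interpolation in \eqref{eq:G} also implies
\begin{equation}\label{eq:rank}
\bP(\rank\bZ P_E<N)\le\delta_m .
\end{equation}

\emph{Step 2: lines.} Let $e$ be a unit vector, $m=p_0$ and $E\ni e$. Choose $e$ as the first eigenvector of $\Sigma_E$, and let its eigenvalue $L$ tend to infinity. Put $\zeta=\bZ e$. The row space of $\bX$ contains $\bX^\top\zeta$, which is $\sqrt L\|\zeta\|^2e$ plus a vector that does not depend on $L$. If $\zeta\ne0$, it follows that $\inr{e,\bX^+\bX e}\to1$, and \eqref{eq:row} gives $\liminf_L\|D^\top e\|\ge1/\|\zeta\|$.

Now $\cE\ge|\inr{D^\top e,\xi}|$, and this exceeds $A$ with conditional probability larger than $1/2$ when $\|D^\top e\|>2A$. By \eqref{eq:G} and Fatou's lemma,
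\[
\bP\big(0<\|\bZ e\|<1/(2A)\big)\le1/4 .
\]
By \eqref{eq:rank}, $\bP(\bZ=0)\le1/8$. By Fubini's theorem, $\bP(\bZ\ne0,\ \bZ e=0)=0$ for almost every $e$ on the sphere. So $\bP(\|\bZ e\|<1/(2A))\le3/8$ for almost every $e$, and then for every $e$ by Fatou's lemma. A union bound over the rows yields
\[
\bP\big(\inr{Z,e}^2\ge1/(4A^2N)\big)\ge5/(8N).
\]
Here $N$ is a constant. With \eqref{eq:nec1} and Lemma~\ref{lem:patch}, this proves $\SB_\kappa$.

\emph{Step 3: the extra marginal.} Assume $\mathrm G(A)$. Let $\dim E=m\ge p_0$ and let $e$ be a unit vector orthogonal to $E$. For $0<\eta<1$, take $\Sigma=\Sigma_E+\eta ee^\top$, $\beta^*=e/\sqrt\eta$ and $\sigma_\xi=0$. Then $r^*=1$ and $y=\bZ e$.

If $\bZ P_E$ has rank $N$, then $\Sigma^{1/2}\hat\beta=\Sigma\bZ^\top(\bZ\Sigma\bZ^\top)^{-1}\bZ e$ converges, as $\eta\to0$, to a vector $w\in E$ with $\bZ w=\bZ e$. Moreover $\cE\to\|w-e\|\ge\|w\|$. By \eqref{eq:G}, \eqref{eq:rank} and Fatou's lemma, this limit exists and satisfies $\|w\|\le A$ with probability at least $1-2\delta_m$. The first row gives
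\[
\bP\big(|\inr{Z,e}|>A\|P_EZ\|\big)\le Ce^{-cm}.
\]
Replacing $E$ by $E\cap e^\perp$ and increasing $C$, we see that this holds for all $E$ and $e$. With \eqref{eq:nec1}, Step 2 and Lemma~\ref{lem:patch}, it proves $\SB_\kappa^+$. \qed

\section{Proof of Proposition~\ref{prop:ex}}

a) We use the Fourier argument of \cite{Ball,RV15}. Let $\phi_j$ be the characteristic function of $z_j$, and let $\Delta=z_j-z_j'$. Since $\E|\Delta|\ge\theta$ and $\E\Delta^2=2$, we have $\E[|\Delta|\mathbf 1_{|\Delta|\le4/\theta}]\ge\theta/2$. As $1-\cos x\ge x^2/3$ on $[-1,1]$, it follows that
\[
|\phi_j(x)|^2=\E\cos(x\Delta)\le e^{-\theta^2x^2/12}\qquad(|x|\le\theta/4).
\]
Write the projection onto $E$ of the $j$-th coordinate vector as $\sqrt{w_j}\,v_j$, with $\|v_j\|=1$, and discard the indices with $w_j=0$. Then $w_j\le1$, $\sum w_jv_jv_j^\top=P_E$ and $\sum w_j=m$.

Let $G$ be a standard Gaussian vector in $E$ and $g$ a standard Gaussian variable. The geometric Brascamp--Lieb inequality \cite{Ball} states that $\E\prod_jf_j(\inr{v_j,G})^{w_j}\le\prod_j(\E f_j(g))^{w_j}$ for non-negative $f_j$. Therefore
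\[
\E e^{-\|P_E(Z-Z')\|^2/2}=\E\prod_j|\phi_j(\sqrt{w_j}\inr{v_j,G})|^2\le\prod_j\big(\E|\phi_j(\sqrt{w_j}g)|^{2/w_j}\big)^{w_j}\le e^{-cm},
\]
where $e^{-c}=\E\exp(-\theta^2g^2\mathbf 1_{|g|\le\theta/4}/12)<1$. Hence $\bP(\|P_EZ\|^2<\kappa m)^2\le e^{2\kappa m-cm}$, and $\kappa=c/4$ works.

b), c) In both cases $P_EZ$ has a density on $E$ bounded by $C^m$. In c) this comes from the Gaussian summand. In b), $P_EZ$ is isotropic and log-concave, and the bound is the slicing theorem of Klartag and Lehec \cite{KL}. The ball of radius $\sqrt{\kappa m}$ has volume at most $(2\pi e\kappa)^{m/2}$, so $\SB_\kappa$ holds for small $\kappa$.

d) We have $\bP(\inr{Z,e}^2>m)\le2e^{-cm}$, and Lemma~\ref{lem:patch} applies.

e) The marginals are sub-Gaussian, so the Paley--Zygmund inequality gives the first assumption of Lemma~\ref{lem:patch}. The variance of $\|P_EZ\|$ is bounded by a constant, so its mean is at least $\sqrt m/2$ for large $m$. Concentration then gives the second assumption, and we conclude by d).

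f) If $\|P_EW\|^2\ge\theta(m+\inr{W,e}^2)$, then $\|P_EZ\|^2\ge\theta^3(m+\inr{Z,e}^2)$. \qed

\begin{thebibliography}{99}\footnotesize
\bibitem{ALSS} R. Adamczak, G. Lecu\'e, Z. Shang and M. Strzelecka. Benign overfitting property of the minimum $\ell_q$-norm interpolant estimator in regression problem via feature space decomposition. arXiv:2610.24350, 2026.
\bibitem{Ball} K. Ball. Volumes of sections of cubes and related problems. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1376, Springer, 1989.
\bibitem{BLLT} P. L. Bartlett, P. M. Long, G. Lugosi and A. Tsigler. Benign overfitting in linear regression. \emph{Proc. Natl. Acad. Sci. USA} 117, 2020.
\bibitem{BMR} P. L. Bartlett, A. Montanari and A. Rakhlin. Deep learning: a statistical viewpoint. \emph{Acta Numerica} 30, 2021.
\bibitem{BS} D. Barzilai and O. Shamir. Benign overfitting for general norms and distributions. arXiv:2609.33675, 2026.
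\bibitem{Beck} W. Beckner. Inequalities in Fourier analysis. \emph{Ann. of Math.} 102, 1975.
\bibitem{BC} S. G. Bobkov and G. P. Chistyakov. Entropy power inequality for the R\'enyi entropy. \emph{IEEE Trans. Inform. Theory} 61, 2015.
\bibitem{BL} H. J. Brascamp and E. H. Lieb. Best constants in Young's inequality, its converse, and its generalization to more than three functions. \emph{Adv. Math.} 20, 1976.
\bibitem{CM} C. Cheng and A. Montanari. Dimension free ridge regression. \emph{Ann. Statist.} 52, 2024.
\bibitem{CL} G. Chinot and M. Lerasle. On the robustness of the minimum $\ell_2$ interpolator. arXiv:2003.05838, 2020.
\bibitem{DCT} A. Dembo, T. M. Cover and J. A. Thomas. Information theoretic inequalities. \emph{IEEE Trans. Inform. Theory} 37, 1991.
\bibitem{EL} U. Einmahl and D. Li. Characterization of LIL behavior in Banach space. \emph{Trans. Amer. Math. Soc.} 360, 2008.
\bibitem{FLM} M. Fernandez V, G. V. Livshyts and S. Mui. On the smallest singular value of log-concave random matrices. arXiv:2508.17745, 2025.
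\bibitem{Gal} R. G. Gallager. A simple derivation of the coding theorem and some applications. \emph{IEEE Trans. Inform. Theory} 11, 1965.
\bibitem{GLS} G. Gavrilopoulos, G. Lecu\'e and Z. Shang. A geometrical analysis of kernel ridge regression and its applications. arXiv:2404.07709, 2024.
\bibitem{HMRT} T. Hastie, A. Montanari, S. Rosset and R. J. Tibshirani. Surprises in high-dimensional ridgeless least squares interpolation. \emph{Ann. Statist.} 50, 2022.
\bibitem{KL} B. Klartag and J. Lehec. Affirmative resolution of Bourgain's slicing problem using Guan's bound. \emph{Geom. Funct. Anal.} 35, 2025.
\bibitem{KM} V. Koltchinskii and S. Mendelson. Bounding the smallest singular value of a random matrix without concentration. \emph{Int. Math. Res. Not.}, 2015.
\bibitem{LS} G. Lecu\'e and Z. Shang. A geometrical viewpoint on the benign overfitting property of the minimum $\ell_2$-norm interpolant estimator and its universality. arXiv:2203.05873, 2022.
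\bibitem{Liv} G. V. Livshyts. The smallest singular value of heavy-tailed not necessarily i.i.d. random matrices via random rounding. arXiv:1811.07038, 2018.
\bibitem{MP} S. Mendelson and G. Paouris. Stable recovery and the coordinate small-ball behaviour of random vectors. Preprint, 2019.
\bibitem{RV09} M. Rudelson and R. Vershynin. Smallest singular value of a random rectangular matrix. \emph{Comm. Pure Appl. Math.} 62, 2009.
\bibitem{RV15} M. Rudelson and R. Vershynin. Small ball probabilities for linear images of high dimensional distributions. \emph{Int. Math. Res. Not.}, 2015.
\bibitem{Shang} Z. Shang. Benign overfitting without concentration. arXiv:2101.00914, 2021.
\bibitem{Tik} K. Tikhomirov. The smallest singular value of random rectangular matrices with no moment assumptions on entries. arXiv:1409.7975, 2014.
\bibitem{TB} A. Tsigler and P. L. Bartlett. Benign overfitting in ridge regression. \emph{J. Mach. Learn. Res.} 24, 2023.
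\bibitem{Zhang} C. Zhang, S. Bengio, M. Hardt, B. Recht and O. Vinyals. Understanding deep learning requires rethinking generalization. \emph{ICLR}, 2017.
\bibitem{ZL} Y. Zhu and Y. Lu. High-dimensional interpolators can be fragile: heavy tails and high-dimensional large deviations. arXiv:2607.09547, 2026.
\end{thebibliography}

\end{document}
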